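# Cutting Simple Polygons into Small Pieces with Chords: A Counting Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkin, Das, Gao, Goswami, Mitchell, Polishchuk, and Tóth gave an $O(\log r)$-approximation for cutting a simple polygon with $r$ reflex vertices into pieces of area at most 1, using as few chords as possible. We give a shorter proof of their theorem, with the same running time. We replace their recursive unrefinement of the Hershberger–Suri triangulation by two elementary bounds on one quantity: the sum of $\min\{a,\sqrt a\}$ over the areas $a$ of the faces of a convex subdivision. We also show that this triangulation can be avoided altogether.

## 1 Introduction

Tripwire lasers divide a floor plan into cells, and the beams that a moving target has interrupted reveal which cell it occupies. Smaller cells locate the target more accurately but require more lasers. Arkin et al. [4] studied this trade-off for several measures of cell size. We revisit their principal algorithmic result, which concerns area in simple polygons and lasers of arbitrary direction.

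**Problem Formulation and Notation.** Let $P$ be a simple polygon with $n$ vertices, $r$ of them reflex. Vertices of angle $\pi$ are discarded. A *chord*, or *laser*, is a segment with both endpoints on $\partial P$ and all other points in the interior of $P$. The *cells* of a set of lasers are the components that remain when the lasers are removed from the interior of $P$. The problem Min-LaserArea asks for the smallest number $k^*$ of lasers whose cells all have area at most 1. We assume $\operatorname{area}(P)>1$, since otherwise $k^*=0$.

We work in the real RAM with square roots and rounding. A laser is reported by one of its interior points and its direction, so it takes constant time to output, as in [4]. We read $\log r$ as $\log(r+2)$. A segment or line *stabs* a polygon if it meets the polygon's interior.

**Results.** We reprove the $O(\log r)$-approximation of [4, Theorem 8], including its time bounds.

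- Section 2 contains the complete proof. We assign a *cost* to a convex subdivision of $P$ and show that $9\cdot\text{cost}$ lasers suffice. We then show that $\text{cost}\le 8sk^*$ if no segment stabs more than $s$ faces. The theorem follows by choosing a subdivision with $s=O(\log r)$.
- Section 3 is optional. It constructs a subdivision of cost $O(k^*\log r)$ without the Hershberger–Suri triangulation, on which both [4] and Section 2 rely.

The difficulty in [4] is to keep many small faces from merging into one large cell. It is handled there by opening up the Hershberger–Suri construction, re-rooting the recursion tree of every pseudotriangle, and merging regions along these trees while passing weights between pseudotriangles. We observe instead that the small faces have *total area* $O(sk^*)$. We can therefore spend a constant number of lasers per unit of their area, which is easy to do and needs no hierarchy.

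**Related Previous Work.** We know of no other proof of the theorem. Three ideas are taken from [4]: cutting large convex faces by a grid, charging lasers through a subdivision of low stabbing number, and passing to an inner polygon with $O(r)$ vertices. We prove the versions that we need. Our inner polygon comes from the convex partition of Hertel and Mehlhorn [9]; Aichholzer et al. [3] obtain an enclosing polygon of size $O(r)$. Phase 2 of our algorithm is a standard greedy tree partition, in the style of Kundu and Misra [10]. Section 3 uses the geodesic triangulation of Chazelle et al. [7], corner bisectors of pseudotriangles as in [3], and the chord rule for approximating convex curves [11]. Later work on partitions into small pieces [1, 2] minimizes the number of pieces and does not require the cuts to be chords.

## 2 A Decomposition Algorithm for Simple Polygons

### 2.1 Min-LaserArea from a Convex Subdivision

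We first deal with a single convex polygon.

**Lemma 1.** *A convex polygon $C$ of area $a$ can be cut into pieces of area at most 1 by fewer than $3\sqrt a$ lines. They can be found in time linear in their number and the size of $C$.*

*Proof.* Let the two vertical supporting lines of $C$ touch it at $p$ and $q$, and let the two supporting lines parallel to $pq$ touch it at $u$ and $v$. The four lines bound a parallelogram containing $C$. The triangles $puq$ and $pvq$ fill half of it, so its area is at most $2a$. Divide it into a $t\times t$ grid, where $t=\lceil\sqrt{2a}\,\rceil$. This takes $2(t-1)<3\sqrt a$ lines. ∎

**Overview.** A *tiling* $\mathcal T$ is a subdivision of $P$ into convex polygons, called *tiles*, each of which has a *fence*: at most five chords that cover the part of its boundary inside $P$. The *size* of $\mathcal T$ is the total number of vertices of its tiles. A tile is *large* if its area exceeds 1, and *small* otherwise. Define
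$$\varphi(a)=\min\{a,\sqrt a\},\qquad \operatorname{cost}(\mathcal T)=\sum_{C\in\mathcal T}\varphi(\operatorname{area}C).$$
Thus a large tile pays the square root of its area, which buys a fence and a grid. The small tiles pay their area, which buys the cutting of their union.

**Algorithm.** *Phase 1.* For each large tile, place lasers on its fence and on the chords along which the lines of Lemma 1 cross it.

*Phase 2.* Let $U$ be the open set obtained by removing the closed large tiles from the interior of $P$. Ignore the small tiles, and triangulate $U$ afresh with all vertices on $\partial U$. In the dual graph, two triangles are adjacent if they share a side that runs through $U$. Choose a rooted spanning forest of this graph, and place a laser on the shared side of each non-forest edge. Then process the triangles $T$ from the leaves up:

- Set $w(T)$ to $\operatorname{area}(T)$ plus the sum of $w(T')$ over the children $T'$ of $T$.
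- If $w(T)>1$, *cut* $T$. That is, place lasers on its sides that run through $U$, divide it into parts of equal area by $\lfloor\operatorname{area}(T)\rfloor$ lasers through one corner, and reset $w(T)$ to 0.

**Lemma 2.** *Given a tiling $\mathcal T$ of size $N$, the algorithm produces cells of area at most 1. It uses at most $9\operatorname{cost}(\mathcal T)$ lasers and $O(N\log N+\operatorname{cost}(\mathcal T))$ time.*

*Proof.* Because of the fences, every cell lies in a large tile or in $U$. A cell in a large tile or in a cut triangle has area at most 1 by construction. Any other cell lies in a subtree that remains when the cut triangles are deleted from the forest. The area of that subtree is the value $w(T)\le1$ at its root.

Next we count the non-forest edges. Draw the dual graph inside $U$. By Euler's formula, there are as many non-forest edges as bounded faces in the drawing. Each bounded face contains a vertex of the triangulation, namely an endpoint of a side crossed by the boundary of the face. This vertex lies on $\partial P$ or on a large tile, and $\partial P$ is in the unbounded face. Since a large tile is disjoint from the drawing, each bounded face contains an entire large tile. Hence we can charge at most one non-forest edge to each large tile. A large tile of area $a$ then accounts for at most $5+3\sqrt a+1\le9\sqrt a$ lasers.

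Cutting $T$ takes at most $3+\operatorname{area}(T)\le4w(T)$ lasers, where $w(T)>1$ is the value before the reset. Each triangle contributes its area to at most one value that is reset. So the cuts use at most $4\operatorname{area}(U)$ lasers, and $\operatorname{area}(U)$ is the total cost of the small tiles.

A plane sweep triangulates $U$ in $O(N\log N)$ time [5, Chapter 3]. The other steps take time linear in $N$ and the number of lasers. ∎

**Lemma 3.** *If every segment in the interior of $P$ stabs at most $s$ tiles of $\mathcal T$, then $\operatorname{cost}(\mathcal T)\le8sk^*$.*

*Proof.* Fix an optimal solution. A laser *visits* a tile if they share a segment of positive length. Shorten a laser slightly and shift it slightly to either side; each tile that it visits is stabbed by one of the two copies. Hence, if $k_C$ lasers visit $C$, then $\sum_Ck_C\le2sk^*$.

Suppose that $k_C\ge1$. The lasers divide $C$ into at most $(1+k_C)^2$ parts, each of area at most 1. Therefore
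$$\varphi(\operatorname{area}C)\le1+k_C\le2k_C.\tag{1}$$
Moreover, they divide $\partial C$ into at most $2k_C$ arcs, so at most $2k_C$ parts have a side on $\partial C$. Call these the *outer parts* of $C$.

The interior of an unvisited tile lies in a single cell $D$. Since $k^*\geq1$, the cell $D$ has a side on some laser. Next to a generic point of that side, $D$ overlaps a tile $C$ that this laser visits. As $D$ is connected and also meets the unvisited tile, it crosses $\partial C$, and so it contains an outer part of $C$. Thus at most $\sum_C2k_C$ cells contain unvisited tiles. Each cell has area at most 1, so the unvisited tiles have total area at most $\sum_C2k_C$.

Adding this to (1) gives $\operatorname{cost}(\mathcal T)\le4\sum_Ck_C\le8sk^*$. ∎

### 2.2 An $O(\log r)$-Approximation

A *pocket* is a convex polygon cut off from $P$ by a single diagonal, its *lid*. If $P$ is convex, we regard $P$ itself as a pocket.

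**Lemma 4.** *In $O(n\log n)$ time, we can subdivide $P$ into pockets and at most one further simple polygon $Q$. The polygon $Q$ has at most $4r$ vertices, and its sides are edges or diagonals of $P$.*

*Proof.* Assume $r\ge1$. Following [9], triangulate $P$ and inspect the diagonals in turn, deleting one whenever the two angles created by its deletion are both less than $\pi$. All faces remain strictly convex.

Each surviving diagonal has an endpoint at which its two adjacent angles sum to at least $\pi$, and this endpoint is reflex in $P$. No vertex plays this role for three diagonals, since the first and third would account for disjoint angles of total at least $2\pi$. So at most $2r$ diagonals survive. Mark their endpoints.

Consider a maximal run of unmarked vertices along $\partial P$, together with its two marked neighbors $u$ and $v$. This chain lies on a single convex face, so $uv$ cuts off a pocket. After all these pockets are cut off, what remains is empty or is a simple polygon whose vertices are the marked ones. ∎

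We use the following result of Hershberger and Suri [8], and nothing about its construction.

> For a simple polygon with $m$ vertices, one can compute in $O(m)$ time a Steiner triangulation with $O(m)$ triangles such that every segment in the interior of the polygon stabs $O(\log m)$ triangles.

**Theorem 5** (Arkin et al. [4]). *Given a simple polygon $P$ with $n$ vertices, $r$ of them reflex, an integer $k$ satisfying $k^*\le k\le O(k^*\log r)$ can be computed in $O(n\log n)$ time. In $O(k+n\log n)$ time, one can list $k$ lasers that cut $P$ into cells of area at most 1.*

*Proof.* Let $\mathcal T$ consist of the pockets of Lemma 4 and the triangles of the Hershberger–Suri triangulation of $Q$. A pocket is fenced by its lid, and a triangle by at most three chords. So $\mathcal T$ is a tiling of size $O(n)$.

A segment in the interior of $P$ that crosses a lid cannot cross it again, so one of its ends lies in that pocket. Hence it stabs at most two pockets, and meets the interior of $Q$ in at most one segment. In total it stabs $s=O(\log r)$ tiles.

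Set $k=\lfloor9\operatorname{cost}(\mathcal T)\rfloor$, which takes $O(n\log n)$ time to compute. Lemma 2 lists a feasible set of at most $k$ lasers in $O(k+n\log n)$ time, so $k^*\le k$. Arbitrary chords can be added to reach exactly $k$. Lemma 3 gives $k\le72sk^*=O(k^*\log r)$. ∎

With linear-time triangulation [6] in Lemma 4, the integer $k$ is found in $O(n)$ time.

## 3 Avoiding the Hershberger–Suri Triangulation

Lemma 2 needs only a tiling of low cost, whatever its stabbing number. We now build one from the more elementary geodesic triangulation. In this section we assume, as in [4], that the vertices of $P$ are in general position: no three are collinear.

A *pseudotriangle* is a simple polygon with exactly three convex vertices, its *corners*. Chazelle et al. [7] obtain the following by repeatedly halving the boundary and joining the ends of each piece by a shortest path.

> A simple polygon with $m$ vertices can be divided by diagonals into pseudotriangles, in $O(m\log m)$ time, so that every segment in its interior stabs $O(\log m)$ of them.

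### 3.1 Reduction to Horns

A *horn* is a pseudotriangle with two straight sides $op$ and $oq$. Its third side, from $p$ to $q$, is its *chain*, and $opq$ is its *enclosing triangle*.

Cut a pseudotriangle with corners $a,b,c$ along the bisector at $a$, up to the first boundary point $d$. Each of the two parts has at least three convex vertices, and the only candidates are $b$, $c$, and two copies each of $a$ and $d$. Hence the parts are pseudotriangles with corners $a,b,d$ and $a,c,d$. For the same reason, the bisectors at $b$ and $c$ in these parts end on the segment $ad$. The three cuts produce four horns.

Apply this to every pseudotriangle in the geodesic triangulation of $Q$. The straight sides of the resulting horns, and of the smaller horns formed below, run through the interior of $P$. Every chain edge lies in an edge or diagonal of $P$. Every chain vertex is a vertex of $P$, except possibly the endpoint $d$.

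### 3.2 Tiling a Horn

We use three properties of $\varphi$: it is increasing, it is subadditive, and $\varphi(\lambda a)\le\sqrt\lambda\,\varphi(a)$ for $0\le\lambda\le1$.

**Lemma 6.** *A horn with $m$ vertices whose enclosing triangle has area $A$ can be divided, in $O(m\log m)$ time, into $O(m)$ triangular tiles of total cost at most $4\varphi(A)$.*

*Proof.* If the chain is a single edge, the horn is a tile. Otherwise, use binary search to find the line parallel to $pq$ that supports the chain on the side facing $o$. It touches the chain at a vertex or along an edge, and meets the straight sides at $p'$ and $q'$. Make $op'q'$ a tile; five chords fence it, at most three of them along $p'q'$. Recurse on the two remaining horns, whose chains are nonempty and share no edge.

Put $\lambda=|op'|/|op|$. The two new enclosing triangles have bases on $p'q'$ of total length at most $\lambda|pq|$, and their height is $1-\lambda$ times that of $opq$. Their total area is thus at most $\lambda(1-\lambda)A\le A/4$.

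Consequently, there are at most $2^i$ tiles at depth $i$, of total area at most $4^{-i}A$. By the Cauchy–Schwarz inequality, their cost is at most $\min\{4^{-i}A,\,2^{-i/2}\sqrt A\}\le2^{-i/2}\varphi(A)$. Summing over $i\geq0$ proves the lemma. ∎

A horn may be far smaller than its enclosing triangle, so we split it by slope before applying Lemma 6.

**Lemma 7.** *Let $H$ be one of the horns of Section 3.1, with $m$ vertices. In $O(m\log m)$ time, $H$ can be divided into tiles of total size $O(m)$ and total cost $O\big(\sum_j\varphi(\operatorname{area}K_j)\big)$. Here the $K_j\subset H$ are interior-disjoint triangles, each incident to a vertex of $P$, and no line stabs more than six of them.*

*Proof.* Apply an area-preserving affine map that takes the straight sides to the positive coordinate axes. If $d$ is an end of the chain, put it on the $y$-axis. The chain is now the graph of a decreasing convex function.

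Group the edges into subchains from right to left. Subchain $j$ starts with the first unused edge, of slope $-\sigma_j$, and includes all following edges of absolute slope less than $4\sigma_j$. Thus $\sigma_{j+1}\ge4\sigma_j$. Let $p_j$ and $q_j$ be the left and right ends of subchain $j$, let $w_j$ be its width, and put $a_j=\sigma_jw_j^2$. Its height is at most $4\sigma_jw_j$.

*The tiles.* The horizontal line through $q_j$ splits the region under subchain $j$ into a horn and a rectangle $R_j$ (absent for $j=1$). The horn has an enclosing triangle of area at most $2a_j$, so Lemma 6 tiles it at cost at most $8\varphi(a_j)$. The rectangle is a tile, and
$$\operatorname{area}R_j\le w_j\sum_{i<j}4\sigma_iw_i=4\sum_{i<j}\sqrt{\sigma_i/\sigma_j}\,\sqrt{a_ia_j}\le\sum_{i<j}2^{i-j+1}(a_i+a_j).$$
Hence the rectangles together cost at most
$$\sum_j\sum_{i<j}2^{(i-j+1)/2}\big(\varphi(a_i)+\varphi(a_j)\big)\le7\sum_j\varphi(a_j).$$

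*The triangles.* Let $K_j$ have vertices
$$q_j,\qquad q_j+(-w_j/2,\ \sigma_jw_j/4),\qquad q_j+(-w_j/2,\ \sigma_jw_j/2).$$
It lies under subchain $j$, and $q_j$ is a vertex of $P$. Its area is $a_j/16$, so $\varphi(a_j)\le16\varphi(\operatorname{area}K_j)$, which gives the claimed cost.

A line meets the chain in at most two points or along one edge, so it meets at most four subchains. Suppose that it stabs $K_j$ but misses subchain $j$. Then it passes below both $q_j$ and $p_j$. The first condition forces its slope to be less than $-\sigma_j/2$. The second forces its slope to be greater than $-8\sigma_j$, because $p_j$ is at least $w_j/2$ to the left of every point of $K_j$ and at most $4\sigma_jw_j$ above it. Since $\sigma_{j+1}\ge4\sigma_j$, a given slope meets both conditions for at most two values of $j$. ∎

**Theorem 8.** *The pockets of Lemma 4 and the tiles of Lemma 7 form a tiling of $P$ of size $O(n)$ and cost $O(k^*\log r)$, computable in $O(n\log n)$ time.*

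*Proof.* The horns have total size $O(r)$, which gives the size and time bounds. Call the pockets and the triangles $K_j$ of all horns *witnesses*. By Lemma 7, it suffices to bound the sum of $\varphi(\operatorname{area}K)$ over the witnesses $K$.

Fix an optimal solution. Each laser stabs at most two pockets, $O(\log r)$ pseudotriangles, and at most 24 witnesses in each of these pseudotriangles. Inequality (1) applies to any convex polygon in $P$, so the stabbed witnesses contribute $O(k^*\log r)$.

Every other witness lies in a single cell whose closure touches $\partial P$. There are at most $2k^*$ such cells, since a walk just inside $\partial P$ meets all of them and crosses each laser twice. The witnesses are interior-disjoint, so the unstabbed ones have total area at most $2k^*$. ∎

Applying Lemma 2 to this tiling gives a second proof of Theorem 5 for polygons in general position.

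## References

1. A. Aamand, M. Abrahamsen, R. Browne, M. Goswami, P. N. Kasthurirangan, L. Kleist, J. S. B. Mitchell, V. Polishchuk, and J. Stade. Covering and partitioning complex objects with small pieces. arXiv:2603.23216, 2026.
2. M. Abrahamsen and N. L. Rasmussen. Partitioning a polygon into small pieces. In *Proc. SODA*, pages 3562–3589, 2025.
3. O. Aichholzer, T. Hackl, M. Korman, A. Pilz, and B. Vogtenhuber. Geodesic-preserving polygon simplification. arXiv:1309.3858, 2013.
4. E. M. Arkin, R. Das, J. Gao, M. Goswami, J. S. B. Mitchell, V. Polishchuk, and C. D. Tóth. Cutting polygons into small pieces with chords: Laser-based localization. In *Proc. ESA*, pages 7:1–7:23, 2020. Numbering follows arXiv:2006.15089.
5. M. de Berg, O. Cheong, M. van Kreveld, and M. Overmars. *Computational Geometry: Algorithms and Applications*. Springer, 3rd edition, 2008.
6. B. Chazelle. Triangulating a simple polygon in linear time. *Discrete Comput. Geom.*, 6:485–524, 1991.
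7. B. Chazelle, H. Edelsbrunner, M. Grigni, L. Guibas, J. Hershberger, M. Sharir, and J. Snoeyink. Ray shooting in polygons using geodesic triangulations. *Algorithmica*, 12(1):54–68, 1994.
8. J. Hershberger and S. Suri. A pedestrian approach to ray shooting: Shoot a ray, take a walk. *J. Algorithms*, 18(3):403–431, 1995.
9. S. Hertel and K. Mehlhorn. Fast triangulation of the plane with respect to simple polygons. *Information and Control*, 64:52–76, 1985.
10. S. Kundu and J. Misra. A linear tree partitioning algorithm. *SIAM J. Comput.*, 6(1):151–154, 1977.
11. G. Rote. The convergence rate of the Sandwich algorithm for approximating convex functions. *Computing*, 48:337–361, 1992.
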